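\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cV{\mathcal{V}}
\def\ddb{i\partial\bar\partial}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{On the K\"ahler rank of blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Chiose and Toma, the K\"ahler rank of a compact complex surface is a bimeromorphic invariant. We examine what remains of this in arbitrary dimension. A closed positive $(1,1)$-form of rank at most one descends smoothly under any modification, provided it has degree zero on the contracted curves. On the other hand, in every dimension $n\ge3$ there is a manifold of K\"ahler rank $0$ whose blow-up at one point has K\"ahler rank $n$. This gives a negative answer to a question of Chiose.
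\end{abstract}

\section*{Introduction}

Following Harvey and Lawson \cite{HL} for surfaces and Chiose \cite{Ch} in general, the K\"ahler rank $\Kr(X)$ of a compact complex manifold $X$ is the largest rank reached at some point by a smooth closed (semi-)positive $(1,1)$-form. For a modification $Y\to X$ one has $\Kr(Y)\ge\Kr(X)$. The difficulty lies in the other direction, since the direct image of a smooth form is in general only a current.

Chiose and Toma \cite{CT} proved that equality holds for surfaces, as Harvey and Lawson had conjectured. They used a partial classification of the surfaces of K\"ahler rank one, which Brunella \cite{Br} completed. (A proof of the global spherical shell conjecture has since been announced \cite{OAI}; we shall not need it.) Chiose \cite{Ch} took up the local approach suggested in \cite{CT}, and showed that on a blown-up surface with $b_1=1$ every closed positive form descends to a form of class $C^1$. In higher dimension he observed that full bimeromorphic invariance fails, but he expected the K\"ahler rank to be unchanged by the blow-up of a point.

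In this paper we extend the invariance theorem of \cite{CT} to all dimensions for forms of rank one, and we settle Chiose's question. Theorem \ref{descent} says that a closed positive form $\omega$ with $\omega^2=0$, of degree zero on the curves contracted by a modification, is the pull-back of a $C^\infty$ form. The proof is local and uses no classification. Theorem \ref{jump} says that in each dimension $n\geq3$ the blow-up of a single point can raise the K\"ahler rank from $0$ to $n$. So invariance under point blow-ups holds exactly in dimensions at most two.

The expansion along the exceptional divisor that we use comes from \cite{Ch}, and the curvature identity \eqref{liouville} is of the kind found by Bedford and Burns \cite{BB} for Monge--Amp\`ere foliations. Our example combines three older ideas: Zariski's construction of nef and big classes which are not semi-ample \cite{Za}, the modifications of Hironaka \cite{Hi1} and Francia \cite{Fr}, and the principle that curves of degree zero constrain smooth positive forms, cf. \cite{DPS}, \cite{Ko}.

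\section{Preliminary facts}

Manifolds are connected, forms are smooth, and positive means semi-positive. Besides resolution of singularities and the theorems of Bertini and Serre, we shall use the following results.

\begin{itemize}
\item[(A)] If $Y\to X$ is a modification of compact complex manifolds, there is a finite sequence of blow-ups with smooth centers $X_r\to\dots\to X_0=X$ such that $X_r\to X$ factors through $Y$ \cite{Hi2}.
\item[(B)] A divisor $\PP^1\times\PP^{n-2}$ in an $n$-fold, whose normal bundle has degree $-1$ on the curves $\PP^1\times\{*\}$, can be blown down to a submanifold $\PP^{n-2}$ of a complex manifold \cite{FN}.
\item[(C)] A smooth compact curve with ample conormal bundle can be contracted to a point \cite{Gr}. If $\nu$ contracts a curve $C$ and a coherent sheaf $\mathcal G$ satisfies $H^1(I_C^l\mathcal G/I_C^{l+1}\mathcal G)=0$ for all $l\geq 0$, then $R^1\nu_*\mathcal G=0$, by the theorem on formal functions.
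\item[(D)] If $V$ is a smooth quasi-projective subvariety of a projective space and $V'$ is a general linear section of dimension $n$, then $H^i(V,\RR)\to H^i(V',\RR)$ is bijective for $i<n$ \cite[Part II, \S1.2]{GM}.
\end{itemize}

A smooth function $f$ on $\CC^c\setminus\{0\}$ has {\it bidegree} $(a,b)\in\mathbb Z^2$ if $f(\lambda z)=\lambda^a\bar\lambda^bf(z)$. The blow-up of $\CC^c$ at $0$ is the total space of $\cO(-1)$ over the exceptional divisor $E$. Hence a smooth function $\varphi$ near $E$ has a Taylor expansion along the fibers,
\begin{equation}\label{taylor}
\varphi\sim\sum_{a,b\ge0}f_{a,b},
\end{equation}
with $f_{a,b}$ of bidegree $(a,b)$. It may be differentiated term by term. Below, a polynomial is a polynomial in $z$ and $\bar z$ unless it is called holomorphic.

\begin{remark}\label{borel}
If all $f_{a,b}$ are polynomials, then $\varphi$ is the pull-back of a smooth function. The same holds with parameters.
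\end{remark}

Indeed, by Borel's theorem $\varphi$ differs from such a pull-back by a function which is flat along $E$, and a flat function descends to a smooth one.

\begin{lemma}\label{zeros}
Let $F\ge0$, $F\not\equiv0$, be a smooth function on a disc, with $\log F$ subharmonic and $F(0)=0$. Then $F=c|w|^{2\nu}+O(|w|^{2\nu+1})$ with $c>0$ and $\nu$ a positive integer. In particular the zeros of $F$ are isolated.
\end{lemma}

\begin{proof}
The Lelong number of $\log F$ at $0$ is finite, so $F$ has a first non-zero Taylor polynomial $F_*$, of degree $l$ say. By rescaling, $\log F_*=l\log|w|+u(\arg w)$ is subharmonic. So $u$ is convex and periodic, hence constant. As $F_*=c|w|^l$ is a polynomial, $l$ is even.
\end{proof}

We treat in turn the two extreme cases, $\omega^2=0$ and $\omega^n\ne0$, for a closed positive form $\omega$ on a blown-up $n$-fold.

\section{The case $\omega^2=0$}

\begin{thm}\label{descent}
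Let $\mu:Y\to X$ be a modification of compact complex manifolds of any dimension. Let $\omega$ be a closed positive $(1,1)$-form on $Y$ such that $\omega^2=0$ and $\int_C\omega=0$ for every curve $C$ contracted by $\mu$. Then $\omega$ is the pull-back of a smooth closed positive form on $X$.
\end{thm}

We need three lemmas on $\CC^2\setminus\{0\}$. Put
$$[f,g]=f_{1\bar1}g_{2\bar2}+f_{2\bar2}g_{1\bar1}-f_{1\bar2}g_{2\bar1}-f_{2\bar1}g_{1\bar2},$$
so that $[f,f]=0$ means $(\partial\bar\partial f)^2=0$. We shall also use the coordinates $(t,w)$ given by $z=(t,tw)$. For a non-constant homogeneous holomorphic polynomial $P$ let $V_P=P_{z_2}\partial_{z_1}-P_{z_1}\partial_{z_2}$.

\begin{lemma}\label{vp}
If $u$ has bidegree $(a,b)$ and $V_Pu$ is a polynomial, then $u$ is a polynomial.
\end{lemma}

\begin{proof}
Let $v$ be a derivative of $u$ with respect to $\bar z$ of order $\max(b+1,0)$. It has bidegree $(a,b')$ with $b'<0$. So the polynomial $V_Pv$ is zero. Let $q=\deg P$. Away from $\{P=0\}$, the function $v^qP^{-a}$ is killed by the independent vector fields $V_P$ and $z_1\partial_{z_1}+z_2\partial_{z_2}$. Hence $v^q=P^a\bar R$, where $R$ is holomorphic off $\{P=0\}$ and homogeneous of degree $qb'<0$. It has at most poles, since $v$ is locally bounded.

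If $R\ne0$, it has a pole along some line. In a coordinate $w$ transversal to this line, $v^q=w^\alpha\bar w^\beta(c+O(|w|))$ with $c\ne0$ and $\beta<0$. The first non-zero Taylor polynomial $v_*$ of $v$ would then satisfy $v_*^q=cw^\alpha\bar w^\beta$, which is impossible. So $v=0$, and $u$ is a polynomial in $\bar z$ with homogeneous holomorphic coefficients. These are polynomials by Hartogs' theorem.
\end{proof}

\begin{lemma}\label{vertex}
If $f\not\equiv0$ has bidegree $(a,b)$ with $a,b\ge1$, and $[f,f]=0$, then $f=P\bar Q$ with $P,Q$ homogeneous holomorphic polynomials of degrees $a,b$.
\end{lemma}

\begin{proof}
Write $f=t^a\bar t^bg(w)$. The equation becomes $gg_{w\bar w}=g_wg_{\bar w}$. Thus $g_w/g$ is holomorphic and $g_{\bar w}/g$ is antiholomorphic where $g\ne0$, and $\log|g|^2$ is subharmonic. By Lemma \ref{zeros}, applied in both charts of $\PP^1$, there are finitely many zeros. Near one of them, say $w=0$, we have $|g|\asymp|w|^\nu$. So $g_w/g$ has at most a simple pole, with residue $\alpha$ say. The first Taylor polynomial $g_*$ of $g$ satisfies $w\partial_wg_*=\alpha g_*$, hence $g_*=cw^\alpha\bar w^{\nu-\alpha}$ with $\alpha\in\{0,\dots,\nu\}$.

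For each zero, divide $f$ by $\ell^\alpha\bar\ell^{\,\nu-\alpha}$, where $\ell$ is the corresponding linear form. If $f'$ is the quotient, then $\partial f'/f'$ extends to a holomorphic $1$-form on $\CC^2$ which is invariant under homotheties. So it vanishes. The same holds for $\bar f'$, and $f'$ is constant.
\end{proof}

\begin{lemma}\label{pure}
Let $m\ge1$ and let $\psi=\sum_{b=0}^mf_{m-b,b}$ be real, with $f_{m-b,b}$ of bidegree $(m-b,b)$. If $[\psi,\psi]=0$, then $f_{m,0}$ is holomorphic.
\end{lemma}

\begin{proof}
Write $\psi=t^m\sum g_b(w)\zeta^b$, where $\zeta=\bar t/t$ and $g_{m-b}=\bar g_b$. Then $\psi_t=t^{m-1}\gamma$ and $\psi_w=t^m\delta$, with
$$\gamma=\sum(m-b)g_b\zeta^b,\qquad\delta=\sum(\partial_wg_b)\zeta^b.$$
The equation is the following identity of polynomials in $\zeta$:
\begin{equation}\label{ma}
\gamma_\zeta\,\delta_{\bar w}=\gamma_{\bar w}\,\delta_\zeta .
\end{equation}
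Assume that $g_0$ is not holomorphic, i.e. $\partial_wg_m\not\equiv0$. Then $\gamma_\zeta\not\equiv0$ by \eqref{ma}. Let $e\ge1$ be the largest index smaller than $m$ with $g_e\not\equiv0$, and let $k=m-e$. On $\Omega=\{g_e\ne0\}$ put
$$R=-\frac{\delta_\zeta}{\gamma_\zeta},\qquad\rho=-\frac{\gamma_{\bar w}}{\gamma_\zeta},\qquad D=\partial_{\bar w}+\rho\,\partial_\zeta,\qquad r=-\frac{m\,\partial_wg_m}{ek\,g_e}.$$
Then $D\gamma=D\delta=0$, and $R\sim r\zeta^k$ at $\zeta=\infty$ where $r\ne0$. Since $\psi$ is real,
\begin{equation}\label{real}
\rho(\zeta)=\zeta\,\overline{R(1/\bar\zeta)}.
\end{equation}

We first show that $R=r_0(w)+r(w)\zeta^k$ on a dense open subset of $\{r\ne0\}$. We may work on a small open set where the roots of $\gamma_\zeta$ are smooth functions of $w$ with constant multiplicities, and where $\rho$ has a constant pole order at each of them. The operator $\partial_\gamma=\gamma_\zeta^{-1}\partial_\zeta$ commutes with $D$. So $D$ kills all the functions $u=\partial_\gamma^j\delta$, among them $-R$.

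Let $\zeta_0(w)$ be a finite pole of $\rho$. If such a $u$ had a pole of generic order $l\ge1$ at $\zeta_0$, then $u_{\bar w}$ would have a pole of order at most $l+1$, and $\rho u_\zeta$ one of order at least $l+2$. This contradicts $Du=0$. So all $\partial_\gamma^j\delta$ are regular at $\zeta_0$. Hence the Puiseux series of $\delta$ in $\gamma-\gamma(\zeta_0)$ has only integral exponents: near $\zeta_0$, $\delta$ is a holomorphic function of $\gamma$.

Now fix $w$. By L\"uroth's theorem $\CC(\gamma,\delta)=\CC(\xi)$ for some $\xi\in\CC(\zeta)$, which can be taken to be a polynomial because $\gamma$ is one. Near $\zeta_0$, $\xi$ is also a holomorphic function of $\gamma$. So the order of $\xi_\zeta$ at $\zeta_0$ is at least that of $\gamma_\zeta$, hence at least the pole order of $\rho$. We have $\rho=O(\zeta)$ at infinity. By \eqref{real}, $\rho$ therefore has $\deg R-1$ finite poles counted with multiplicity, $k-1$ of them at $0$. Thus $\deg\xi\ge\deg R$. But $R=-d\delta/d\gamma$ is a non-constant element of $\CC(\xi)$ with a pole at $\infty$. So $R$ is an affine function of $\xi$. It is then a polynomial of degree $k$ whose derivative vanishes to order $k-1$ at $0$, as claimed.

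By \eqref{real} we now have $\rho=\bar r_0\zeta+\bar r\zeta^{1-k}$. The equation $DR=0$ and the top coefficient of $D\gamma=0$ give
$$\partial_{\bar w}r_0=-k|r|^2,\qquad\partial_{\bar w}r=-k\bar r_0r,\qquad\partial_{\bar w}g_e=-e\bar r_0g_e .$$
By continuity, on all of $\{r\ne0\}$,
\begin{equation}\label{liouville}
\partial_w\partial_{\bar w}\log|r|=k^2|r|^2,\qquad\partial_w\partial_{\bar w}\log|g_e|=ek|r|^2 .
\end{equation}
On the interior of $\{r=0\}$ the coefficient of $\zeta^{2e-1}$ in \eqref{ma} shows that $\log|g_e|$ is harmonic. So the second identity holds on all of $\Omega$.

Put $F=|g_e|^2$ and $N=FF_{w\bar w}-|F_w|^2$. On $\Omega$ we have $N=2ekF^2|r|^2$. Both $F$ and $N$ are smooth and non-negative, with subharmonic logarithms. By Lemma \ref{zeros}, $\Omega$ has finite complement, so $N\not\equiv0$. At a zero of $F$, say $w=0$, the same lemma gives $F\asymp|w|^{2\nu}$ and $N\asymp|w|^{2\nu'}$. The leading terms in the definition of $N$ cancel, so $2\nu'\ge4\nu-1$. Hence $\nu'\ge2\nu$, and $r$ is bounded near $0$.

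The form $\ddb\log F=2ek|r|^2\,i\,dw\wedge d\bar w$ does not depend on the chart of $\PP^1$. The same argument at infinity therefore gives $r=O(|w|^{-2})$. So $\log|r|$ extends to a subharmonic function on $\CC$ which tends to $-\infty$ at infinity. Thus $r\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Consider first a real smooth function $\varphi$ on the blow-up of a ball in $\CC^2$, constant on $E$, with $(\partial\bar\partial\varphi)^2=0$. We claim that all terms of \eqref{taylor} are polynomials. This is clear for the pluriharmonic terms. They do not contribute to $[\varphi,\varphi]$, and we discard them.

If some terms remain, let $m\ge1$ be their least total degree. The part $\psi$ of degree $m$ satisfies $[\psi,\psi]=0$. By Lemma \ref{pure}, the bidegrees $(m,0)$ and $(0,m)$ have been discarded. Order the bidegrees by the weight $a+(1+\varepsilon)b$, with $0<\varepsilon<1/m$ irrational. The first remaining term $f$ has total degree $m$, so its bidegree $(a_0,b_0)$ has $a_0,b_0\ge1$. Moreover $[f,f]=0$. By Lemma \ref{vertex}, $f=P\bar Q$ with $P,Q$ non-constant.

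For any later term $f_{a,b}$, collect in $[\varphi,\varphi]=0$ the pairs of terms whose bidegrees add up to $(a_0+a,b_0+b)$. This expresses
$$[f,f_{a,b}]=V_P\overline{V_Q}\,f_{a,b}$$
as a combination of brackets of terms of smaller weight than $f_{a,b}$. By induction it is a polynomial. Lemma \ref{vp} and its conjugate show that $f_{a,b}$ is a polynomial, which proves the claim.

Suppose next that $\mu$ is the blow-up of a submanifold, given in a polydisc $U\subset X$ by $z=0$ in coordinates $(z,s)$, $z\in\CC^c$. We have $H^1(\mu^{-1}(U),\cO)=0$, and the class of $\omega$ in $H^2(\mu^{-1}(U),\RR)$ is zero. So $\omega=\ddb\varphi$ on $\mu^{-1}(U)$, with $\varphi$ constant on the fibers of $\mu$. Expand $\varphi$ as in \eqref{taylor}, with $s$ as a parameter. By the claim, each $f_{a,b}(\cdot,s)$ is a polynomial on every complex $2$-plane through $0$. Hence $(v\cdot\partial)^{a+1}f_{a,b}=(\bar v\cdot\bar\partial)^{b+1}f_{a,b}=0$ for all $v\in\CC^c$, and $f_{a,b}(\cdot,s)$ is a polynomial. By Remark \ref{borel}, $\omega$ descends.

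In general, pull $\omega$ back to the manifold $X_r$ of (A) and descend one step at a time. A curve contracted by $X_i\to X_{i-1}$ is the image of a curve of $X_r$ lying over a point of $X$. So the condition on degrees holds at each step.
\end{proof}

\section{The case $\omega^n\ne0$}

\begin{thm}\label{jump}
For every $n\ge3$ there exist a compact Moishezon manifold $X$ of dimension $n$ and a point $p\in X$ such that $\Kr(X)=0$, while the blow-up $Y$ of $X$ at $p$ has $\Kr(Y)=n$.
\end{thm}

The manifold $X$ will contain a surface on which every closed positive form is prescribed up to a constant. The prescribed form extends smoothly to $Y$ but not to $X$. To control the cohomology classes we use the following modification.

\begin{lemma}\label{flip}
Let $U$ be a complex manifold of dimension $n\ge3$, $\Sigma\subset U$ a smooth surface, and $\Gamma\subset\Sigma$ a smooth rational curve of self-intersection $-1$. Let $k$ be the largest degree of a summand of $Q=N_{\Sigma/U}|_\Gamma$, and put $\Delta=(n-2)k-\deg Q\ge0$. If $k+\Delta\le-1$, then $\Gamma$ can be replaced by a compact analytic set so as to give a manifold $U^+$, bimeromorphic to $U$, with the following properties.

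i) A holomorphic map from a neighborhood of $\Gamma$ to a projective space, constant on $\Gamma$, remains holomorphic on $U^+$.

ii) Every closed positive form on $U^+$ induces on $U$ a closed positive current whose class has degree $\le0$ on $\Gamma$.
\end{lemma}

\begin{proof}
We blow up smooth compact centers which meet $\Sigma$ in the divisor $\Gamma$. The pair $(\Sigma,\Gamma)$ then lifts isomorphically, and we keep its name. Each new exceptional divisor has degree $-1$ on $\Gamma$.

Blowing up $\Gamma$ replaces $Q$ by $Q(1)$. If $\Delta>0$, let $Q'\subsetneq Q$ be the sum of the summands of degree $k$, and $N'$ its preimage in $N_{\Gamma/U}$. Blow up $\Gamma$, and then the subbundle $\PP(N')$ of the exceptional divisor $\PP(N_{\Gamma/U})$. The second blow-up makes an elementary transformation of the normal bundle of $\Sigma$ along $\Gamma$, so the new bundle $Q''$ is an extension
$$0\to(Q/Q')(2)\to Q''\to Q'(1)\to0 .$$
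Its summands have degree at most $k+1$, and $\deg Q''\ge\deg Q+n-1$. So $\Delta$ decreases and $k+\Delta$ does not increase. After finitely many steps $Q=\cO(k)^{n-2}$ with $k\le-1$. Further blow-ups of $\Gamma$ give $Q=\cO(-1)^{n-2}$, and then $\Gamma$ has normal bundle $\cO(-1)^{n-1}$.

Blow up $\Gamma$ once more, obtaining $\hat U$. The exceptional divisor is $\PP^1\times\PP^{n-2}$, with $\Gamma=\PP^1\times\{*\}$. Let $q:\hat U\to U^+$ be the blow-down given by (B). A map as in i) is constant on the fibers of $q$, which proves i).

For ii), let $T_i$ be the direct image of $q^*\omega$ on the $i$-th blow-up of $U$. It puts no mass on the exceptional divisor $F_i$ of that blow-up. So the pull-back of $T_{i-1}$ is $T_i+b_i[F_i]$ with $b_i\ge0$, and $T_{i-1}\cdot\Gamma=T_i\cdot\Gamma-b_i$. Since $q^*\omega\cdot\Gamma=0$, we get $T_0\cdot\Gamma\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
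Fix $d=17$. Fix also $g\in SU(2)$ acting on $\PP^1$ as a rotation of infinite order, with axis neither parallel nor perpendicular to the axis through $0$ and $\infty$. The group generated by $g$ and $x\mapsto-x$ contains rotations of infinite order about two distinct axes. So it is dense in $SO(3)$.

\smallskip
{\it Step 1. A singular surface $S$.}
Let $Z\subset\PP^2$ be a smooth cubic, and $\eta$ a line bundle of order two on $Z$, viewed as a local system with monodromy $\pm1$. Let $f$ be a section of $\cO_Z(1)\otimes\eta$ with three distinct zeros. Let $K\subset\PP^3$ be the cone over $Z$, with vertex $p=[1:0:0:0]$. On $K\setminus\{p\}$, the quotient $y=f/z_0$ is a meromorphic function defined up to sign, and it is homogeneous of degree one on the affine cone.

Blow up the three points $\{z_0=f=0\}$, with exceptional curves $e_1,e_2,e_3$. After a choice of sign, $y$ is a coordinate on each $e_i\cong\PP^1$. Blow up three more general points and call the result $S_1$. The map $y^2:S_1\to\PP^1$ is holomorphic. Its general fiber is the connected double cover of $Z$ defined by $\eta$. Let $Z_\infty$ be the polar curve of $y$, with canonical section $s$, and put
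$$\Lambda=\cO(dZ_\infty),\qquad\cV=\CC\oplus\eta,\qquad\sigma=(s^d,y^ds^d).$$
As $d$ is odd, $\sigma$ is a nowhere vanishing section of $\Lambda\otimes\cV$ on $S_1\setminus\{p\}$.

In $\PP^1\times\PP^1$, with coordinates $(x,y)$, the curves $x=y^d$ and $x=g(y^d)$ meet transversally in $2d$ points. Blow up these points and three more general points, and call the result $S_2$. The two curves become disjoint. We call them $e_1$ and $e_2$, and use $y$ as a coordinate on both. On $S_2$ let $\Lambda=x^*\cO(1)$ and $\cV=\CC^2$, and let $\sigma$ be the pair of homogeneous coordinates of $x$.

Glue $S_1$ and $S_2$ along $e_1$ and $e_2$ by means of $y$ (cf. \cite{Fe}). The resulting surface $S$ has normal crossings along these curves. Glue the local systems $\cV$ by the identity on $e_1$ and by $g$ on $e_2$, and glue the bundles $\Lambda$ so that the sections $\sigma$ match. We get a line bundle $\Lambda$ on $S$, a unitary local system $\cV$ on $S\setminus\{p\}$, and a nowhere vanishing section $\sigma$ of $\Lambda\otimes\cV$.

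Let $C_{j,1},C_{j,2},C_{j,3}\subset S_j$ be the exceptional curves over the three general points. They miss $p$, $e_1$ and $e_2$, and $\Lambda$ is trivial on them. Put $\Gamma_j=C_{j,2}$. On each $S_j$ take a large multiple of $\cO(1)$, respectively $\cO(1,1)$, and subtract $C_{j,1}+2C_{j,2}+3C_{j,3}$ and all other exceptional curves. This class is ample and has equal degrees on $e_1$ and $e_2$. Suitable multiples glue to an ample bundle on $S$. We thus get an embedding $S\subset\PP^N$, $N>n$, whose hyperplane class $H$ satisfies
\begin{equation}\label{degrees}
H\cdot C_{j,1}<H\cdot C_{j,2}<H\cdot C_{j,3}.
\end{equation}

\smallskip
{\it Step 2. The manifold $X$.}
Let $M$ be the intersection of $N-n$ general hypersurfaces of large degree $m$ containing $S$. It is smooth off $S$. Singularity of $M$ at a given point where $S$ has embedding dimension $\epsilon$ is a condition of codimension $n-\epsilon+1$ on the equations. Here $\epsilon=3$ on $e_1\cup e_2\cup\{p\}$, and $\epsilon=2$ elsewhere. So $\Sing M$ is finite and misses $p$ and the six curves $C_{j,i}$. In particular $M$ is normal and irreducible, with $K_M=\cO(\kappa)$ for some $\kappa$. We record two further properties of $M$.

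First, forms of degree $m$ vanishing on $S$ embed $\PP^N\setminus S$ in a projective space. So (D) gives
\begin{equation}\label{lef}
H^2(M\setminus S,\RR)=\RR H .
\end{equation}

Second, all summands of $Q_j=N_{S/M}|_{\Gamma_j}$ have negative degree. To see this, let $\mathcal N=N_{S/\PP^N}|_{\Gamma_j}$. For large $m$, every homomorphism $\mathcal N\to\cO(m)|_{\Gamma_j}$ is the differential of an equation of $S$. Those which kill a given non-zero section of $\mathcal N$ form a subspace whose codimension tends to infinity with $m$, uniformly in the section. So a general one is injective on $H^0(\mathcal N)$, and $H^0(Q_j)=0$.

With $M$ fixed, take $a$ large. Let $w$ be a general section of $\cO(a)\otimes\Lambda^{-1}$ on $S$, and $B$ its zero divisor. The curves $B_j=B\cap S_j$ are smooth and irreducible. They miss $p$ and $\Sing M$, and they meet each other only on $e_1\cup e_2$. Let $X_0\to M$ be the blow-up of $B$, with exceptional Cartier divisor $D$, and put $L=aH-D$. The surface $S$ lifts isomorphically to $X_0$, and $L|_S=\Lambda$.

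Let $M^\circ=M\setminus(\Sing M\cup\Sing B)$, and let $X^\circ\subset X_0$ be its preimage. It is smooth and contains $p$ and the curves $C_{j,i}$. Let $X_1\to X_0$ be a projective resolution which is an isomorphism over $X^\circ$. In $X^\circ$ the normal bundle of $S$ along $\Gamma_j$ is $Q_j\otimes\cO(-aH)$. So for large $a$, Lemma \ref{flip} applies to $\Gamma_1$ and $\Gamma_2$ in $X_1$. We define $X$ to be the result of these two modifications.

\smallskip
{\it Step 3. $\Kr(X)=0$.}
Let $\omega$ be a closed positive form on $X$, and let $\beta\in H^2(X^\circ,\RR)$ be the class of the induced current. The kernel of $H^2(M^\circ,\RR)\to H^2(M\setminus S,\RR)$ is spanned by the classes of $S_1,S_2$ if $n=3$, and is zero if $n>3$. By \eqref{lef},
$$\beta=\lambda H-b_1D_1-b_2D_2+c_1[S_1]+c_2[S_2].$$
Here $D_j$ is the exceptional divisor over $B_j$, the classes $[S_j]$ are pulled back from $M^\circ$, and the last two terms are absent if $n>3$. Let $C=C_{j,i}$ and $h=H\cdot C$. Then $D_j\cdot C=ah$. If $n=3$, adjunction gives $[S_j]\cdot C=-1-\kappa h$. So
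$$\beta\cdot C=(\lambda-ab_j)h-c_j(1+\kappa h).$$
This affine function of $h$ is non-negative for $i=1,3$, and non-positive for $i=2$ by Lemma \ref{flip}. By \eqref{degrees} it vanishes identically. Hence $c_j=0$ and $\lambda=ab_j$, that is,
\begin{equation}\label{class}
\beta=bL\quad\text{for some }b\in\RR.
\end{equation}

The general fibers of $y^2:S_1\to\PP^1$ and of $x:S_2\to\PP^1$ are compact connected curves in $X^\circ\setminus(\Gamma_1\cup\Gamma_2)$, and $L$ has degree zero on them. So $\omega$ vanishes on them. Being positive and closed, $\omega|_{S_j}$ is therefore the pull-back of a form $\psi_j$ on the complement of a finite subset of $\PP^1$. Restricting to $e_1$ and $e_2$ we find
$$(y^2)^*\psi_1=(y^d)^*\psi_2=(y^d)^*g^*\psi_2 .$$
Thus, off finite sets, $\psi_2$ is invariant under $g$ and under $x\mapsto-x$. By density it is a constant multiple of the Fubini--Study form. Integration over a general curve $\{y=\mathrm{const}\}\subset S_2$ shows that its total mass is $b$. Hence on $S_1\setminus\{p\}$, near $p$,
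\begin{equation}\label{rigid}
\omega=\frac b{2\pi}\,\ddb\log(1+|y|^{2d}).
\end{equation}

Suppose that $b\ne0$. Choose coordinates at $p$ in which $S$ is the affine cubic cone in $\CC^3\times\{0\}$, and let $\varphi$ be a smooth potential of $\omega$. On each line of the cone, $\varphi-\frac b{2\pi}\log(1+|y|^{2d})$ is harmonic. Comparing Taylor terms of bidegree $(d,d)$, we see that $|y|^{2d}$ is the restriction to the cone of a polynomial $P(v,\bar v)$. On the connected double cover of the punctured cone where $y$ is single-valued, polarization gives
$$y(v)^d\,\overline{y(v')^d}=P(v,\bar v')\quad\text{for all }v,v'.$$
Applying the deck transformation to $v$ changes the sign of the left side only. This is absurd, so $b=0$.

Thus $\beta=0$. General linear sections of $M$ of dimension one avoid $B$, $\Sing M$ and the $\Gamma_j$, so $\omega$ vanishes on them. Their tangent vectors are dense in the tangent bundle of $M\setminus S$. Therefore $\omega=0$.

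\smallskip
{\it Step 4. $\Kr(Y)=n$.}
Let $\pi:\tilde M\to M$ be the blow-up of $p$. Let $E$ be its exceptional divisor, with local equation $t$, and let $\tilde S$ be the strict transform of $S$. In the coordinates just used, one sees that $\tilde S\cap E=Z$ and $\pi^*I_S\supset t^3I_{\tilde S}$. One also sees that near $Z$ the conormal bundle of $\tilde S$ is $\cO(3E)\oplus\cO(E)^{n-3}$.

We begin by extending $w\sigma$ to finite order. Let $\cF_k$ be the coherent sheaf on $M$ which equals $\cV\otimes\cO_M/I_S^k$ away from $p$, and which near $p$ equals
$$\cO_M/I_S^k\ \oplus\ \pi_*\big(\eta\otimes I_E^d/I_E^dI_{\tilde S}^k\big).$$
For $1\le j\le5$, the sheaf $\eta\otimes I_E^d\otimes I_{\tilde S}^j/I_{\tilde S}^{j+1}$ is near $Z$ a sum of line bundles $\eta(-iE)|_{\tilde S}$ with $i\ge d-15>0$. Since $H^1(Z,\eta\otimes\cO_Z(l))=0$ for $l>0$, its $R^1\pi_*$ vanishes by (C). So $\cF_6\to\cF_1$ is onto. By Serre's theorem we may assume $a$ so large that every section of $\cF_1(a)$ lifts to $\cF_6(a)$. Now $w\sigma$ is a section of $\cF_1(a)$, because $y^d$ vanishes to order $d$ along $Z$. Let $\hat\sigma$ be a lift. Near $p$, fix a section $\sigma_0$ of $\cO_M(a)$ lifting its first component. Note that $\sigma_0(p)\ne0$.

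Cover $\tilde M$ by finitely many small open sets $U_\alpha$, each carrying a pair $\sigma_\alpha$ of holomorphic sections of $\cO(a)$, as follows.
\begin{itemize}
\item Around a point of $\tilde S$, $\sigma_\alpha$ lifts $\hat\sigma$ in a unitary trivialization of $\cV$. At points of $Z$ its first component is $\sigma_0$ and its second lies in $I_E^d$. At other points $U_\alpha$ misses $E$.
\item Around a point of $E\setminus\tilde S$, $\sigma_\alpha=(\sigma_0,0)$, and $U_\alpha$ misses $\tilde S$.
\item Around any other point, $\sigma_\alpha=0$, and $U_\alpha$ misses $\tilde S\cup E$.
\end{itemize}
We can also include, among the sets of the first kind, a whole neighborhood of each $\Gamma_j$. Indeed, $\cV$ is trivial near $\Gamma_j$, and the conormal bundle of $\Gamma_j$ in $M$ is an extension of $\cO_{\PP^1}(1)$ by $Q_j^*$, hence ample. The sheaves $I_{\Gamma_j}^lI_S^6(a)/I_{\Gamma_j}^{l+1}I_S^6(a)$ are quotients of ample bundles on $\PP^1$, so their $H^1$ vanishes. By (C), $\hat\sigma$ lifts on a neighborhood of $\Gamma_j$. Choose a subordinate partition of unity $(\chi_\alpha)$ in which the function attached to this neighborhood equals $1$ near $\Gamma_j$.

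Let $G_1,\dots,G_r$ be forms of degree $m$ generating $I_S$. Let $\tau$ be the vector of their products with all monomials of degree $a-m\geq1$ in the homogeneous coordinates $\xi_0,\dots,\xi_N$. Put
$$\Phi=\Phi_0+A|\tau|^2,\qquad\Phi_0=\sum_\alpha\chi_\alpha|\sigma_\alpha|^2 .$$
These are functions of bidegree $(a,a)$ on the total space $W$ of $\pi^*\cO(-1)$ with the zero section removed. We claim that $\Phi$ is plurisubharmonic for large $A$. By homogeneity it suffices to make local estimates along the compact set $|\xi|=1$. Let $\theta$ be a Hermitian form on $W$; at singular points, smooth functions and $\theta$ are restricted from the ambient space. Let $\delta$ be the norm of a local system of generators of $I_{\tilde S}$.

On overlaps, $|\sigma_\alpha|^2-|\sigma_{\alpha'}|^2$ lies locally in the ideal of smooth functions generated by $I_E^dI_{\tilde S}^6$ and its conjugate. So $\Phi_0$ differs locally from a plurisubharmonic function $|\sigma_\alpha|^2$ by an element of this ideal, and
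\begin{equation}\label{error}
\ddb\Phi_0\ge-C|t|^{d-2}\delta^4\,\theta .
\end{equation}
On the other hand, where $\xi_0\ne0$ put $u_i=\xi_i/\xi_0$ and $F=\xi_0^{a-m}G_l$. Both $F$ and $u_iF$ are components of $\tau$, so $|F||du|\lesssim|d\tau|$. From $F=\xi_0^aG_l(1,u)$ we get $|F||d\xi_0|\lesssim|d\tau|+|du|$. Hence $|F|^2|d\xi|\lesssim|d\tau|$. On $W$ we have $\sum_l|G_l|\gtrsim|t|^3\delta$ and $|d\xi|^2\gtrsim|t|^2\theta$. Therefore
\begin{equation}\label{gain}
\ddb|\tau|^2\ge c\,|t|^{14}\delta^4\,\theta,\qquad c>0.
\end{equation}
As $d-2\ge14$, the claim follows from \eqref{error} and \eqref{gain}. For large $A$, $\Phi$ is moreover strictly plurisubharmonic away from $\tilde S\cup E$.

A homogeneous plurisubharmonic function has plurisubharmonic logarithm. Since $\Phi$ vanishes only over $B$, the form $\Theta=\ddb\log\Phi$ descends to a closed positive form on $\tilde M\setminus B$. It has rank $n$ away from $\tilde S\cup E$. Near a point of $B$, the components of $\tau$ and of any one $\sigma_\alpha$ generate $I_B$. So if $v$ is a local equation of $D$, the function $\Phi/|v|^2$ is smooth and positive. Thus $\Theta$ extends smoothly to the blow-up of $X_1$ at $p$, where it represents $2\pi c_1(L)$.

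Near $\Gamma_j$, the form $\Theta$ is the pull-back of a Fubini--Study form by the holomorphic map $[\sigma_\alpha/v:\sqrt A\,\tau/v]$. On $S$ this map is $[\sigma:0]$, which is constant on $\Gamma_j$. By Lemma \ref{flip}, $\Theta$ is smooth on $Y$. Hence $\Kr(Y)=n$.
\end{proof}

\section{Corollaries and remarks}

An exact form has degree zero on every curve, and pull-back by a modification is injective on cohomology. So Theorem \ref{descent} gives

\begin{cor}\label{cone}
In every dimension, the cone of exact positive $(1,1)$-forms $\omega$ with $\omega^2=0$ is a bimeromorphic invariant of compact complex manifolds.
\end{cor}

On a non-K\"ahler surface this cone contains all closed positive forms, cf. \cite[\S1]{CT}. Being K\"ahler is a bimeromorphic property of surfaces. So we recover the invariance theorem of Chiose and Toma, with $C^\infty$ regularity in place of the $C^1$ regularity of \cite{Ch}. Together with Theorem \ref{jump} this yields

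\begin{cor}
The K\"ahler rank of compact complex $n$-folds is invariant under the blow-up of points if and only if $n\le2$.
\end{cor}

A closed positive form of square zero on $\PP^k$, $k\ge2$, vanishes. So the condition on curves in Theorem \ref{descent} is automatic in the following situation.

\begin{cor}\label{codim}
Let $Y$ be the blow-up of a compact complex manifold $X$ along a submanifold of codimension at least $3$. If $\Kr(Y)\le1$, then $\Kr(X)=\Kr(Y)$.
\end{cor}

Call a line bundle semi-positive if it carries a smooth metric with positive curvature form. Continuous semi-positive metrics descend under modifications of projective manifolds \cite[Theorem 2.1]{Mo}. The smooth analogue fails, even if one allows a change of metric.

\begin{cor}
For every $n\ge3$ there is a projective $n$-fold with a nef and big line bundle which is not semi-positive, but which becomes semi-positive on the blow-up of one point.
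\end{cor}

Indeed, take $L$ on $X_1$. Step 4 gives the metric on the blow-up, and shows that $L$ is nef and big. The part of Step 3 following \eqref{class} excludes a smooth positive form in the class of $L$.

\begin{remark}
Neither hypothesis of Theorem \ref{descent} can be dropped. The form $\Theta$ has degree zero on the contracted curves and does not descend. The pull-back of the Fubini--Study form by a resolved pencil of lines in $\PP^2$ has square zero and does not descend either.
\end{remark}

For the blow-up $Y$ of a point in an $n$-fold, our results do not cover the range $2\le\Kr(Y)\le n-1$. We have no proof in this range, but we expect that the K\"ahler rank can only jump to its maximal value.

\begin{conj}
If $Y$ is the blow-up of a compact complex $n$-fold $X$ at a point and $\Kr(Y)<n$, then $\Kr(X)=\Kr(Y)$.
\end{conj}

\end{document}
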